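\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}

\title[Tallies along lines and exponential groups]{Tallies along lines and free two-step nilpotent exponential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct invariants of words with exponents in a binomial domain $R$, and show that together with Hall's
coordinates they determine the two-step nilpotent $R$-completion of any finitely generated torsion-free two-step
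nilpotent group. For free two-step nilpotent groups of any finite rank, over any field of characteristic zero,
this gives a basis for the module of $c$-commutators, solving a problem of Amaglobeli and Miasnikov. We also settle
their rewriting problem. There is an algorithm over each of the rings they name, but there is a computable field
over which the word problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

An exponential group is a noncommutative analogue of a module, in which elements may be raised to powers from a
ring $R$. The notion is due to Lyndon \cite{Lyn60}. We use the form given by Myasnikov and Remeslennikov
\cite{MyRe94}, which requires $(gh)^\alpha=g^\alpha h^\alpha$ when $g$ and $h$ commute, but prescribes no formula for
$(gh)^\alpha$ when they do not.

This freedom is already visible in nilpotency class two. For an integer $\alpha$, collecting letters gives
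\[
(xy)^\alpha=x^\alpha y^\alpha[y,x]^{\binom{\alpha}{2}}.
\]
Hall's theory of nilpotent $R$-powered groups \cite{Hall69} imposes this identity for all $\alpha\in R$. In an
exponential group the two sides may differ by a central element, called a $c$-commutator. The idea of this paper is
to measure the difference by recording the direction in which each power is taken. In the abelianization, the left
side takes a power along the line through $(1,1)$, while the right side takes powers only along the axes. We keep a
separate tally for each line other than the axes. For $\alpha=\sqrt2$, the tally of the line through $(1,1)$
distinguishes the two sides.

Amaglobeli and Miasnikov \cite{AmMi26} describe the completion $G\otimes R$ of a finitely generated torsion-free
two-step nilpotent group $G$ in terms of Hall's completion and an $R$-module $D$ generated by $c$-commutators.
The free group of rank two over $\Q[t]$ and $\Q(t)$ was studied earlier by Amaglobeli and Remeslennikov
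\cite{AmRe12}. For $G$ free two-step nilpotent of finite rank, Problem~7.1 of \cite{AmMi26} asks for a basis of $D$
when $R$ is a field of characteristic zero. Problem~7.2 asks for a process rewriting words in terms of such a basis
when $R$ is computable, naming $\Q[t]$, $\Q(t)$ and number fields as examples.

Our main result, Theorem~\ref{main}, determines $D$ for every such $G$, free or not, and every binomial domain. It is
the kernel of the multiplication map $R\otimes_\Z\E\to\E$, for a module $\E$ which depends only on which pairs of
vectors commute. When $G$ is free on $x_1,\ldots,x_n$ and $R$ is a field with $\Q$-basis $\{1\}\sqcup\B$, we deduce
that $D$ has as a basis the $c$-commutators
\[
c_\rho\bigl(x_i,\;x_{i+1}^{\lambda_{i+1}}\cdots x_n^{\lambda_n}\bigr),\qquad
\rho\in\B,\quad 1\le i<n,\quad 0\neq(\lambda_{i+1},\ldots,\lambda_n)\in R^{n-i}.
\]
This solves the first problem, and Theorem~\ref{basis} extends the answer to partially commutative groups.
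Theorem~\ref{rewriting} solves the second problem positively for the named rings, and negatively for computable
fields in general. We do not solve the two remaining problems of \cite{AmMi26}, which concern class three.

\tableofcontents

\section{Construction of the tallies}

\subsection{Basic definitions}

Throughout, $R$ is a binomial domain, that is, an integral domain of characteristic zero which contains
$\binom{\alpha}{k}$ for all $\alpha\in R$ and $k\geq0$. Every domain containing $\Q$ is binomial. We write
$[g,h]=g^{-1}h^{-1}gh$, and call a group {\bf two-step} if all its commutators are central.

\begin{definition}
An {\bf $R$-group} is a group with an operation $(g,\alpha)\mapsto g^\alpha$, for $\alpha\in R$, such that
\begin{itemize}
\item[(E1)] $g^1=g$, \ $g^{\alpha+\beta}=g^\alpha g^\beta$ \ and \ $g^{\alpha\beta}=(g^\alpha)^\beta$;
\item[(E2)] $(h^{-1}gh)^\alpha=h^{-1}g^\alpha h$;
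\item[(E3)] $(gh)^\alpha=g^\alpha h^\alpha$ whenever $[g,h]=1$.
\end{itemize}
An {\bf $R$-homomorphism} is a homomorphism which preserves powers.

The {\bf completion} of a two-step group $G$ is a two-step $R$-group $G\otimes R$, with a homomorphism from $G$,
such that every homomorphism from $G$ to a two-step $R$-group factors through a unique $R$-homomorphism from
$G\otimes R$.
\end{definition}

If $G$ is the free two-step group on a set, then $G\otimes R$ is the free two-step $R$-group on that set.

From now on $G$ is finitely generated, torsion-free and two-step. Fix a central subgroup $Z$ such that $G/Z$ is free
abelian, for instance the center, and elements $x_1,\ldots,x_n$ which give a basis of $G/Z$. Let $V=R^n$, with
standard basis $e_1,\ldots,e_n$, and let $W=R\otimes_\Z Z$, written additively. Define $R$-bilinear maps
$V\times V\to W$ by
\[
b(v,v')=\sum_{i>j}v_iv'_j\,[x_i,x_j],\qquad \omega(v,v')=b(v,v')-b(v',v).
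\]
We abbreviate $x_1^{v_1}\cdots x_n^{v_n}$ to $x^v$. Each element of $G$ is uniquely $x^vz$ with $v\in\Z^n$ and
$z\in Z$, and collecting letters gives $x^vx^{v'}=x^{v+v'}b(v,v')$.

\begin{definition}\label{defE}
The {\bf module of directions} $\E$ is the abelian group with a generator $\{v\}$ for each $v\in V$, subject to
\[
\{v+v'\}=\{v\}+\{v'\}\ \text{ if }\omega(v,v')=0,\qquad\quad \{\lambda e_i\}=0\ \text{ for all }\lambda\in R
\text{ and all } i.
\]
It is an $R$-module through $\lambda\{v\}=\{\lambda v\}$.
\end{definition}

This action is well defined because scaling preserves the relations. It is additive in $\lambda$ because
$\omega(\lambda v,\lambda'v)=0$.

\begin{definition}
Let $R$ act on $R\otimes_\Z\E$ through the left factor. The {\bf module of tallies} is the submodule
\[
D=\ker\bigl(R\otimes_\Z\E\longrightarrow\E\bigr),
\]
where the map is multiplication. For $\alpha\in R$ and $v\in V$ set
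\[
\delta_\alpha(v)=\alpha\otimes\{v\}-1\otimes\{\alpha v\}\in D.
\]
\end{definition}

\begin{definition}\label{coordinates}
An {\bf $R$-word} is an expression built from $x_1,\ldots,x_n$ and elements of $Z$ by products and powers with
exponents in $R$. Its {\bf coordinates} lie in $M=V\times W\times D$. The letter $x_i$ has coordinates $(e_i,0,0)$,
an element $z\in Z$ has coordinates $(0,z,0)$, and inductively
\begin{align}
(v,z,d)\,(v',z',d')&=\bigl(v+v',\ z+z'+b(v,v'),\ d+d'\bigr),\label{product}\\
(v,z,d)^\alpha&=\Bigl(\alpha v,\ \alpha z+\tbinom{\alpha}{2}b(v,v),\ \alpha d+\delta_\alpha(v)\Bigr).\label{power}
\end{align}
The third coordinate is the {\bf tally} of the word.
\end{definition}

The first two coordinates are Hall's. The tally receives one contribution from each power in the word, multiplied by
all the exponents which enclose that power.

\subsection{An example}

\begin{example}\label{sqrt2}
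Let $G$ be free two-step on $x_1,x_2$, let $R=\Q(s)$ with $s^2=2$, and put $v=(1,1)$. The words
\[
(x_1x_2)^s\qquad\text{and}\qquad x_1^sx_2^s[x_2,x_1]^{\binom s2}
\]
have the same first two coordinates. Their tallies are $\delta_s(v)$ and $0$, which differ by Theorem~\ref{basis}
below.

Now raise the first word to the power $s$ again. The old contribution is multiplied by $s$ and a new one is added,
so the tally becomes
\[
s\,\delta_s(v)+\delta_s(sv)=\bigl(2\otimes\{v\}-s\otimes\{sv\}\bigr)+\bigl(s\otimes\{sv\}-1\otimes\{2v\}\bigr)=0.
\]
This agrees with the tally of $x_1x_2x_1x_2$, which represents the same element.
\end{example}

\subsection{Independence of the representing word}

The agreement in this example comes from the following identities.

\begin{definition}
A {\bf defect} with values in an $R$-module is a family of elements $f_\alpha(v)$, for $\alpha\in R$ and $v\in V$,
such that
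\begin{itemize}
\item[(D1)] $f_{\alpha+\beta}(v)=f_\alpha(v)+f_\beta(v)$;
\item[(D2)] $f_{\alpha\beta}(v)=\beta f_\alpha(v)+f_\beta(\alpha v)$;
\item[(D3)] $f_\alpha(v+v')=f_\alpha(v)+f_\alpha(v')$ whenever $\omega(v,v')=0$;
\item[(D4)] $f_\alpha(\lambda e_i)=0$.
\end{itemize}
\end{definition}

Taking $\alpha=\beta=1$ in (D2) shows that $f_1(v)=0$. The family $\delta$ is a defect. Indeed (D1), (D3) and (D4)
follow from Definition~\ref{defE}, and in (D2) the two terms $\pm\beta\otimes\{\alpha v\}$ cancel.

\begin{theorem}\label{welldefined}
Formulas \eqref{product} and \eqref{power} make $M$ a two-step $R$-group. The map $x^vz\mapsto(v,z,0)$ embeds $G$ in
$M$, and its image generates $M$ as an $R$-group.
\end{theorem}

\begin{proof}
Since $b$ is bilinear, \eqref{product} is a group law. For $g=(v,z,d)$ and $h=(v',z',d')$ we have
$[g,h]=(0,\omega(v,v'),0)$, which is central.

Axiom (E1) is clear in the first coordinate. In the second it follows from
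\[
\binom{\alpha+\beta}{2}=\binom\alpha2+\binom\beta2+\alpha\beta,\qquad
\binom{\alpha\beta}{2}=\beta\binom\alpha2+\alpha^2\binom\beta2,
\]
and in the third from $\delta_1=0$, (D1) and (D2).

Conjugation by $h$ adds $\omega(v,v')$ to the second coordinate of $g$ and changes nothing else. So (E2) is the
equality $\alpha\,\omega(v,v')=\omega(\alpha v,v')$.

Finally, expanding both sides gives
\begin{equation}\label{expand}
(gh)^\alpha=g^\alpha h^\alpha\cdot
\Bigl(0,\ -\tbinom\alpha2\omega(v,v'),\ \delta_\alpha(v+v')-\delta_\alpha(v)-\delta_\alpha(v')\Bigr).
\end{equation}
If $g$ and $h$ commute then $\omega(v,v')=0$, and the last factor is trivial by (D3). This proves (E3).

The map from $G$ is an injective homomorphism by the collection formula. By (D4) and the definition of $b$, the word
$x^v$ has coordinates $(v,0,0)$ for every $v\in V$. Powers of elements of $Z$ generate $0\times W\times0$. The
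$R$-subgroup generated by $G$ thus contains $V\times W\times0$, and so by \eqref{power} contains each
$(0,0,\delta_\alpha(v))$. These elements generate $D$ additively. Indeed, if $\sum\alpha_j\otimes\{v_j\}$ lies in
$D$ then $\sum\{\alpha_jv_j\}=0$, so it equals $\sum\delta_{\alpha_j}(v_j)$.
\end{proof}

By the universal property, two $R$-words which represent the same element of $G\otimes R$ therefore have the same
coordinates.

\section{Identities in an arbitrary two-step exponential group}

To prove the converse we show that every two-step $R$-group generated by an image of $G$ carries a defect, and that
$\delta$ is the universal one.

\subsection{Commutator identities}

The following facts are standard, and we include the short proof.

\begin{lemma}\label{bilinear}
Let $A$ be a two-step $R$-group. Centralizers in $A$ are closed under powers, the center of $A$ is an $R$-module,
and $[g^\alpha,h]=[g,h]^\alpha=[g,h^\alpha]$.
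\end{lemma}

\begin{proof}
The first statement follows from (E2), and the second then follows from (E1) and (E3). Since $[g,h]$ is central,
\[
h^{-1}g^\alpha h=(g[g,h])^\alpha=g^\alpha[g,h]^\alpha.
\]
So $[g^\alpha,h]=[g,h]^\alpha$. The other equality follows by exchanging $g$ and $h$ and inverting.
\end{proof}

\begin{definition}
The {\bf $c$-commutator} of $g$ and $h$ with exponent $\alpha$ is
\[
c_\alpha(g,h)=[g,h]^{\binom\alpha2}\,h^{-\alpha}g^{-\alpha}(gh)^\alpha.
\]
\end{definition}

Identify $D$ with the central subgroup $0\times0\times D$ of $M$. If $g,h\in M$ have first coordinates $v,v'$, then
\eqref{expand} says that
\begin{equation}\label{ccomm}
c_\alpha(g,h)=\delta_\alpha(v+v')-\delta_\alpha(v)-\delta_\alpha(v').
\end{equation}
Splitting off one coordinate of $v$ at a time and using (D4) writes $\delta_\alpha(v)$ as a sum of $c$-commutators.
Thus $D$ is exactly the submodule generated by the $c$-commutators of $M$.

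\subsection{Defect identities}

\begin{proposition}\label{universal}
For each defect $f$ there is an $R$-linear map $\theta$ on $D$ with $\theta(\delta_\alpha(v))=f_\alpha(v)$.
\end{proposition}

\begin{proof}
By (D1), (D3) and (D4), the rule $\theta(\alpha\otimes\{v\})=f_\alpha(v)$ defines an additive map on
$R\otimes_\Z\E$. By (D2),
\[
\theta\bigl(\beta\,\delta_\alpha(v)\bigr)=f_{\alpha\beta}(v)-f_\beta(\alpha v)=\beta f_\alpha(v).
\]
Taking $\beta=1$ gives the required values. Since the $\delta_\alpha(v)$ generate $D$ additively, the same equation
shows that the restriction of $\theta$ to $D$ is $R$-linear.
\end{proof}

Let $H=V\times W$, with the operations given by the first two coordinates of \eqref{product} and \eqref{power}. This
is the Hall completion of $G$. The verification in Theorem~\ref{welldefined} shows that it is an $R$-group.

\begin{proposition}\label{findsdefect}
Let $\phi\colon G\to A$ be a homomorphism to a two-step $R$-group which is generated, as an $R$-group, by $\phi(G)$.
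Then $\phi$ extends to a group homomorphism $\psi\colon H\to A$, and there is a defect $f$ with values in the center
of $A$ such that
\begin{equation}\label{twist}
\psi(h)^\alpha=\psi(h^\alpha)\,f_\alpha(v)\qquad\text{for all }h=(v,z)\in H.
\end{equation}
\end{proposition}

\begin{proof}
The centralizer of $\phi(Z)$ is an $R$-subgroup containing $\phi(G)$, so $\phi(Z)$ is central. Hence $\phi|_Z$ extends
to an $R$-linear map $\zeta$ from $W$ to the center of $A$. Put $a_i=\phi(x_i)$ and
$a^v=a_1^{v_1}\cdots a_n^{v_n}$. By Lemma~\ref{bilinear}, $[a_i^\lambda,a_j^\mu]=[a_i,a_j]^{\lambda\mu}$, so
collecting letters gives $a^va^{v'}=a^{v+v'}\zeta(b(v,v'))$. Thus $\psi(v,z)=a^v\zeta(z)$ is a homomorphism extending
$\phi$.

For every $k\in A$, Lemma~\ref{bilinear} gives
\[
[(a^v)^\alpha,k]=\prod_i[a_i,k]^{\alpha v_i}=[a^{\alpha v},k].
\]
So $(a^v)^\alpha$ and $a^{\alpha v}$ differ by a central element, and \eqref{twist} with $z=0$ defines a central
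element $f_\alpha(v)$. Equation \eqref{twist} then holds for all $z$, by (E3) and the linearity of $\zeta$.

Applying \eqref{twist} to $\psi(h)^{\alpha+\beta}=\psi(h)^\alpha\psi(h)^\beta$ gives (D1). For (D2), we use (E3) and
the centrality of $f_\alpha(v)$ to obtain
\[
\psi(h)^{\alpha\beta}=\bigl(\psi(h^\alpha)f_\alpha(v)\bigr)^\beta
=\psi(h^{\alpha\beta})\,f_\beta(\alpha v)\,f_\alpha(v)^\beta.
\]
If $\omega(v,v')=0$, then $h=(v,0)$ and $h'=(v',0)$ commute, and so do their images. Applying (E3) in $A$ and in $H$
to $\psi(hh')^\alpha$ gives (D3). Finally (D4) is the equality $(a_i^\lambda)^\alpha=a_i^{\lambda\alpha}$.
\end{proof}

\section{Directions and lines}

We now compute $\E$ for free two-step groups. The partially commutative case needs no extra work.

\begin{definition}
For a graph $\Gamma$ on $\{1,\ldots,n\}$, let $G_\Gamma$ be the quotient of the free two-step group on
$x_1,\ldots,x_n$ by the relations $[x_i,x_j]=1$ for all {\em non-adjacent} $i$ and $j$.

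Let $K$ be the fraction field of $R$. The support of a line $\ell\subset K^n$ through the origin is the set of indices
at which its nonzero vectors are nonzero. We call $\ell$ {\bf essential} if its support has at least two elements and
induces a connected subgraph of $\Gamma$.
\end{definition}

The complete graph gives the free two-step group, and then every line other than the axes is essential. For
$G_\Gamma$ we take $Z$ to be the commutator subgroup, which is free abelian on the commutators of adjacent
generators. Thus $\omega(v,v')=0$ if and only if $v_iv'_j=v_jv'_i$ for every edge $ij$.

\begin{proposition}\label{lines}
For $G=G_\Gamma$, the maps $y\mapsto\{y\}$ define an isomorphism of $R$-modules
\[
\bigoplus_{\ell\ \mathrm{essential}}(\ell\cap V)\;\cong\;\E.
\]
The inverse sends $\{v\}$ to the sum of the restrictions $v|_C$, each placed in the summand of its own line, where $C$
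runs over the components of $\supp v$ having at least two vertices.
\end{proposition}

\begin{proof}
The form $\omega$ vanishes on each line, so the map is linear. Restrictions of $v$ to different components of its
support are orthogonal for $\omega$. Hence $\{v\}=\sum_C\{v|_C\}$, where components with one vertex contribute zero.
The map is therefore onto.

Let $p(v)$ be the proposed inverse image of $\{v\}$. It fixes each vector on an essential line, so it remains to show
that $p$ respects the relations of $\E$. Clearly $p(\lambda e_i)=0$. Suppose $\omega(v,v')=0$, and let $C$ be a
component of $\supp v\cup\supp v'$. The pairs $(v_i,v'_i)\in K^2$, for $i\in C$, are nonzero and are proportional
across each edge. They are therefore all proportional, which means that
\[
v|_C=\lambda y,\qquad v'|_C=\lambda'y
\]
for some $\lambda,\lambda'\in K$ and some $y\in K^n$ with support exactly $C$. So $v|_C$, $v'|_C$ and $(v+v')|_C$ lie
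on one line, and each is zero or has support $C$. Summing over $C$ gives $p(v+v')=p(v)+p(v')$.
\end{proof}

\section{The main theorem and its consequences}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $G$ be a finitely generated torsion-free two-step group and $R$ a binomial domain. Then $G\otimes R\cong M$.
In particular, two $R$-words represent the same element if and only if they have the same coordinates, and the
module generated by the $c$-commutators is $\ker(R\otimes_\Z\E\to\E)$.
\end{theorem}

\begin{proof}
Let $\phi\colon G\to A$ be a homomorphism to a two-step $R$-group. It has at most one extension to an
$R$-homomorphism on $M$, since $G$ generates $M$. To construct one, we may assume that $\phi(G)$ generates $A$. Take
$\psi$ and $f$ from Proposition~\ref{findsdefect} and $\theta$ from Proposition~\ref{universal}. As a group $M$ is
$H\times D$, and $\theta$ has central image, so $\Psi(h,d)=\psi(h)\theta(d)$ is a homomorphism extending $\phi$. For
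$h=(v,z)$,
\[
\Psi(h,d)^\alpha=\psi(h^\alpha)\,f_\alpha(v)\,\theta(d)^\alpha
=\Psi\bigl(h^\alpha,\ \alpha d+\delta_\alpha(v)\bigr).
\]
So $\Psi$ preserves powers.
\end{proof}

\subsection{A basis of \texorpdfstring{$c$}{c}-commutators}

Let $G=G_\Gamma$, and let $R$ be a unique factorization domain containing $\Q$, for example a field of
characteristic zero. Choose a $\Q$-basis $\{1\}\sqcup\B$ of $R$, and write $\pi_\rho(\alpha)\in\Q$ for the coefficient
of $\rho\in\B$ in $\alpha$. On each essential line $\ell$ choose a vector $v_\ell\in V$ whose entries have no common
factor, so that $\ell\cap V=Rv_\ell$. Write $v_\ell=\lambda e_i+v'_\ell$, where $i$ is the least index in the support
and $v'_\ell$ is supported on larger indices. Set
\[
c_{\ell,\rho}=c_\rho\bigl(x_i^\lambda,\;x^{v'_\ell}\bigr).
\]

\begin{theorem}\label{basis}
The $R$-module $D$ is free. Each of the families $\delta_\rho(v_\ell)$ and $c_{\ell,\rho}$, indexed by the essential
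lines $\ell$ and the elements $\rho\in\B$, is a basis. Moreover, for all $\alpha,\lambda\in R$,
\begin{equation}\label{coeffs}
\delta_\alpha(\lambda v_\ell)=\sum_{\rho\in\B}\bigl(\pi_\rho(\alpha\lambda)-\alpha\,\pi_\rho(\lambda)\bigr)\,
\delta_\rho(v_\ell).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{lines}, $D$ is the direct sum of the kernels of the maps $R\otimes_\Z Rv_\ell\to Rv_\ell$. Since
$R$ contains $\Q$, the tensor product may be taken over $\Q$. It is then a free $R$-module on $1\otimes v_\ell$ and the
$1\otimes\rho v_\ell$, and hence also on $1\otimes v_\ell$ and the $\delta_\rho(v_\ell)$. Multiplication kills the
$\delta_\rho(v_\ell)$ and is injective on the span of $1\otimes v_\ell$. So the first family is a basis.

By (D2) we have $\delta_\alpha(\lambda v_\ell)=\delta_{\alpha\lambda}(v_\ell)-\alpha\,\delta_\lambda(v_\ell)$. The map
$\alpha\mapsto\delta_\alpha(v_\ell)$ is additive, hence $\Q$-linear, and it vanishes at $1$. This gives
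\eqref{coeffs}.

By \eqref{ccomm} and (D4),
\begin{equation}\label{triangular}
c_{\ell,\rho}=\delta_\rho(v_\ell)-\delta_\rho(v'_\ell).
\end{equation}
By Proposition~\ref{lines} and \eqref{coeffs}, the last term is a combination of members of the first basis whose
lines have smaller support than $\ell$. The two families are thus related by a matrix which is unitriangular for the
finite filtration by size of support. So the second family is also a basis.
\end{proof}

Over a field we may scale $v_\ell$ so that its first nonzero entry is $1$. For the complete graph this is the basis
displayed in the introduction, which answers Problem~7.1 of \cite{AmMi26}.

\subsection{Rewriting}

By Theorems~\ref{main} and~\ref{basis}, each element of $G_\Gamma\otimes R$ has a unique {\bf normal form}
\[
x_1^{v_1}\cdots x_n^{v_n}\prod_{\substack{i>j\\ ij\text{ an edge}}}[x_i,x_j]^{z_{ij}}\
\prod_{\ell,\rho}c_{\ell,\rho}^{\,d_{\ell,\rho}},
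\]
with exponents in $R$, almost all of them zero.

\begin{theorem}\label{rewriting}
If $R$ is $\Q[t]$, $\Q(t)$ or a number field, there is an algorithm which puts $R$-words in normal form.

On the other hand, there is a computable field $R$ of characteristic zero such that, for each $n\geq2$, no algorithm
decides whether an $R$-word is trivial in the free two-step $R$-group of rank $n$. Over this field there is no
algorithm for the normal form with respect to any basis of $D$.
\end{theorem}

\begin{proof}
For $\Q[t]$ take $\B=\{t,t^2,\ldots\}$, and make the first nonzero entry of $v_\ell$ monic. For $\Q(t)$ add to $\B$ the
fractions $t^j/q^k$, with $q$ monic irreducible, $k\geq1$ and $0\le j<\deg q$. For a number field use a power basis.
Over the fields, make the first nonzero entry of $v_\ell$ equal to $1$. In each case we can compute the expansion of
an element of $R$ in $\{1\}\sqcup\B$, and can write a given vector on an essential line as $\lambda v_\ell$.

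Given a word, compute its coordinates by \eqref{product} and \eqref{power}. Expand each $\delta_\alpha(v)$ which
arises in the first basis of Theorem~\ref{basis}, by splitting $v$ along the components of its support and applying
\eqref{coeffs}. Then pass to the second basis using \eqref{triangular}, treating the lines in decreasing order of size
of support. This stops after at most $n$ rounds and yields the normal form.

For the second statement, \eqref{ccomm} and \eqref{coeffs} give
\[
c_\alpha(x_1,x_2)=\delta_\alpha(e_1+e_2)=\sum_{\rho\in\B}\pi_\rho(\alpha)\,\delta_\rho(e_1+e_2).
\]
By Theorem~\ref{basis} this is trivial exactly when $\alpha\in\Q$. Lemma~\ref{badfield} provides a computable field in
which membership in $\Q$ is undecidable. An algorithm for a normal form would decide triviality, by testing whether
all exponents vanish.
\end{proof}

\subsection{Comparison with Hall's completion}

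The projection $G\otimes R\to H$ has kernel $D$. Over a field, its vanishing is a question of linear algebra. Call a
function $q\colon V\to R$ {\bf quasi-linear} if $q(\lambda v)=\lambda q(v)$ for all $\lambda$ and $v$, and
$q(v+v')=q(v)+q(v')$ whenever $\omega(v,v')=0$. This is an algebraic form of the Lie quasi-states of Entov and
Polterovich \cite{EnPo09}.

\begin{corollary}\label{hall}
Let $R\neq\Q$ be a field of characteristic zero. The projection from $G\otimes R$ to the Hall completion is an
isomorphism if and only if every quasi-linear function on $V$ is linear.
\end{corollary}

\begin{proof}
Choose an $R$-basis of $\E$. As in the proof of Theorem~\ref{basis}, each basis vector contributes to $D$ a summand of
dimension $|\B|\geq1$. So $D=0$ if and only if $\E=0$. The dual of $\E$ is the space of quasi-linear functions which
vanish on $e_1,\ldots,e_n$. This is a complement to the linear functions in the space of all quasi-linear functions.
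\end{proof}

Both possibilities occur for nonabelian groups. The two completions differ for every nonabelian $G_\Gamma$, while
Proposition~\ref{heisenberg} shows that they agree for the higher Heisenberg groups.

\subsection{Further questions}

Problems~7.3 and~7.4 of \cite{AmMi26} ask for the relations between $c$-commutators, and for the free groups, in
class three. Our argument uses class two in Lemma~\ref{bilinear}, which is what makes the defect central. Without it
a tally would have to record conjugation as well as direction.

It would also be interesting to have a geometric condition on $\omega$ equivalent to $\E=0$, and to know whether this
vanishing can be decided from a presentation of $G$.

\appendix
\section{Two further examples}

\subsection{Heisenberg groups}

Let $G$ have generators $x_1,\ldots,x_{2k}$ and a central generator $z$, where $[x_{2i},x_{2i-1}]=z$ and all other
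pairs of generators commute. Then $\omega$ is a symplectic form on $V$. Over the real numbers the following linearity
statement is due to Entov and Polterovich \cite{EnPo09}.

\begin{proposition}\label{heisenberg}
If $k\geq2$ and $R$ is a field of characteristic zero, then $\E=0$. Hence $G\otimes R$ is the Hall completion of $G$.
\end{proposition}

\begin{proof}
Put $\epsilon(v,v')=\{v+v'\}-\{v\}-\{v'\}$, which vanishes if $\omega(v,v')=0$. Otherwise the orthogonal complement of
$v$ and $v'$ is a nonzero symplectic space. Choose $y,y'$ in it with $\omega(y,y')=-\omega(v,v')$. Then
$\omega(v+y,v'+y')=0$, so
\[
\{v+v'\}+\{y+y'\}=\{v+y+v'+y'\}=\{v\}+\{y\}+\{v'\}+\{y'\}.
\]
Thus $\epsilon(v,v')=-\epsilon(y,y')$. Using $-y,-y'$ instead gives $\epsilon(v,v')=\epsilon(y,y')$, so
$\epsilon(v,v')=0$. The map $v\mapsto\{v\}$ is therefore additive. It vanishes on the axes, so it is zero.
\end{proof}

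\subsection{A computable field with undecidable rationality}

Constructions of the following kind are standard in computable algebra, going back to Fr\"ohlich and Shepherdson
\cite{FrSh56}.

\begin{lemma}\label{badfield}
There is a computable field of characteristic zero in which membership in $\Q$ is undecidable.
\end{lemma}

\begin{proof}
Let $k_1,k_2,\ldots$ be a computable enumeration, without repetition, of an undecidable set $S$ of positive integers.
Put $N_s=2^{s!}$. Let $\sigma$ be the endomorphism of $\Z[t_1,t_2,\ldots]$ which sends $t_{k_s}$ to $N_s$ for every $s$
and fixes the other variables. Let $R$ be the fraction field of its image, with elements represented by fractions
$P/Q$ such that $\sigma(Q)\ne0$. To see that $R$ is computable it suffices to decide whether $\sigma(P)=0$.

Choose $e\geq1$ so that $P$ has total degree at most $e$ and the absolute values of its coefficients sum to at most
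$2^e$. Let $P_s$ be the result of the first $s$ substitutions, so that $P_s=\sigma(P)$ for all large $s$. For
$s\geq2e$, the coefficients of $P_s$ have absolute value at most
\[
2^eN_s^e\le N_s^{2e}<N_{s+1}.
\]
A nonzero integer root of a nonzero one-variable integer polynomial divides its lowest nonzero coefficient. Regard
$P_s$ as a polynomial in the other variables with coefficients in $\Z[t_{k_{s+1}}]$. None of its nonzero coefficients
can vanish at $N_{s+1}$, so $P_s\neq0$ implies $P_{s+1}\neq0$. Hence $\sigma(P)=0$ if and only if $P_{2e}=0$, which
is decidable.

Finally, $\sigma(t_i)$ is rational if and only if $i\in S$.
\end{proof}

\end{document}
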